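\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\SL{\mathrm{SL}}
\def\Id{\mathrm{Id}}

\begin{document}

\title[A short proof of the uniform dichotomy]
{A short proof of the uniform dichotomy for generic $\SL(2,\R)$ cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Bochi proved that, over a minimal homeomorphism of a
finite-dimensional compact set, a generic continuous $\SL(2,\R)$-cocycle
that is not uniformly hyperbolic has uniform subexponential growth.
We give an elementary proof that uses no invariant measures, no towers
and no transversality.
\end{abstract}


\maketitle

\section{Introduction}

This note is about cocycles $(f,A)$, where $f$ is a homeomorphism of a compact
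set $K$ and $A$ belongs to the space $C(K,\SL(2,\R))$, with the uniform
topology. We write $A_n(x)=A(f^{n-1}x)\cdots A(x)$ and $A_0=\Id$.
Norms are euclidean, so $\|B^{-1}\|=\|B\|\ge 1$ for $B\in\SL(2,\R)$.

The terminology is that of \cite{AB}. The cocycle is
\emph{uniformly hyperbolic} if
$$
\liminf_{n\to\infty}\frac1n\log\min_{x\in K}\|A_n(x)\|>0,
$$
and it has \emph{uniform subexponential growth} if
$$
\lim_{n\to\infty}\frac1n\log\max_{x\in K}\|A_n(x)\|=0.
$$
\emph{Finite dimension} means that $K$ embeds in some $\R^d$, and
\emph{minimal} means that all orbits of $f$ are dense. When $f$ is minimal,
finitely many iterates of any non-empty open set cover $K$, so all orbits
visit that set with uniformly bounded gaps.

\begin{thm}[Avila--Bochi \cite{AB}]\label{t.main}
Suppose that $K$ is compact and of finite dimension, and that $f:K\to K$ is a
minimal homeomorphism. There is a residual set of maps $A\in C(K,\SL(2,\R))$
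for which $(f,A)$ is uniformly hyperbolic or has uniform subexponential growth.
\end{thm}

The dichotomy for a single ergodic measure is due to Bochi \cite{B1}, who
developed an idea of Ma\~n\'e \cite{M}: without uniform hyperbolicity, a small
perturbation can send an expanding direction to a contracting one.
The proof of theorem~\ref{t.main} in \cite{AB} applies this idea along orbit
segments, through a lemma of Cong \cite{C}. Most of the work goes into
assembling those perturbations. The map $f$ is extended to a euclidean space,
transversality gives small open sets whose boundaries are null for all
invariant measures, these sets are used to build a castle, and the time that
orbits spend near its boundary is shown to be uniformly small.
Bochi \cite{B2} later built on these tools to treat cocycles of any rank.

The proof below needs none of these constructions. In \S\ref{s.orbits} we
halve one vector at a time, and so make the products along any given forward
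orbit bounded. In \S\ref{s.splice} we splice such perturbations in time,
switching from one to another at real instants that depend continuously on the
point. Each switch costs a fixed factor, so it is enough to make switches rare.
Finite dimension enters only through the fact that a point of $\R^d$ lies in
at most $2^d$ cubes of an overlapping grid.

Some ingredients are borrowed. Lemma~\ref{l.turn} is a form of Ma\~n\'e's
exchange of directions, and we apply it on an open set chosen as in
\cite[\S3.1]{B2}. The open sets of cocycles in \S\ref{s.proof} are those of
\cite{AB}. Dividing the time axis into intervals that move continuously with
the point is an idea from mean dimension theory; see Lindenstrauss \cite{L}
and Gutman, Lindenstrauss and Tsukamoto \cite{GLT}. What appears to be new is
its use, together with a cover of bounded multiplicity, in place of small
boundaries. No result of these papers is assumed.

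\section{Perturbation along forward orbits}\label{s.orbits}

Throughout this section and the next, $f$ is minimal, $(f,A)$ is not uniformly
hyperbolic, and $\eps\in(0,1)$ is fixed. Let $\cB$ be the convex set of real
$2\times2$ matrices with trace zero and norm at most $\eps$.
For a sequence $\xi=(\xi_0,\xi_1,\ldots)$ in $\cB$, we call
$$
A^\xi_n(x)=e^{\xi_{n-1}}A(f^{n-1}x)\cdots e^{\xi_1}A(fx)\,e^{\xi_0}A(x)
\in\SL(2,\R)
$$
a \emph{perturbed product} of length $n$ at $x$. Its norm is at most $M^n$,
where $M=e^\eps\max\|A\|$. We are going to prove the following.

\begin{lemma}\label{l.bounded}
There is $C>1$ such that for each $x\in K$ some sequence $\xi$ in $\cB$
satisfies $\|A^\xi_n(x)\|<C$ for all $n\ge0$.
\end{lemma}

Two kinds of factors $e^{\xi_i}$ will be used. The first are the
\emph{small rotations}, those by an angle of at most $\eps$. The second
multiply a chosen vector by $e^{-\eps}$ and its orthogonal complement by
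$e^{\eps}$. Using the second kind at each step along the orbit of a vector $u$,
we obtain
\begin{equation}\label{e.squeeze}
A^\xi_n(x)\,u=e^{-\eps n}A_n(x)\,u .
\end{equation}

We first show that a strongly contracted vector can be sent in any direction.

\begin{lemma}\label{l.turn}
Let $P\in\SL(2,\R)$, and let $u$, $s$ be unit vectors with
$\|Pu\|\le\sin^2\eps$. Then $R'PRu$ is a multiple of $s$ for some small
rotations $R$, $R'$.
\end{lemma}

\begin{proof}
Let $z$ be a unit vector most expanded by $P^{-1}$. A small rotation of $s$
towards the line $\R z$ gives a unit vector $w$ with
$|\langle w,z\rangle|\ge\sin\eps$, and hence with $\|P^{-1}w\|\ge\sin\eps$.
The angle $\theta\in[0,\pi/2]$ between the lines $\R u$ and $\R P^{-1}w$
satisfies
$$
\|P^{-1}w\|\sin\theta=|\det(u,P^{-1}w)|=|\det(Pu,w)|\le\sin^2\eps .
$$
So $\theta\le\eps$. Let $R$ take the first line to the second, and let $R'$
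take $w$ back to $s$.
\end{proof}

\begin{lemma}\label{l.halve}
There is $m\in\N$ such that for each $x\in K$ and each non-zero $v\in\R^2$,
some perturbed product $Y$ at $x$, of length between $1$ and $m$, satisfies
$\|Yv\|\le\|v\|/2$.
\end{lemma}

\begin{proof}
Since $(f,A)$ is not uniformly hyperbolic, there is $k\ge1$ for which the open
set
$$
W=\big\{y\in K;\ e^{-\eps(k-1)}\|A_k(y)\|<\sin^2\eps\big\}
$$
is non-empty. Choose $q$ so that every $x$ has an iterate $f^jx\in W$ with
$1\le j\le q$. Then choose $n$ with $e^{-\eps n}M^{q+k}\le1/2$, and put
$m=q+k+n$.

Given $x$ and $v$, take such a $j$, and let $u$ be the unit vector in the
direction of $A_j(x)v$. Applying \eqref{e.squeeze} for $k-1$ steps, we get a
perturbed product $P$ of length $k$ at $f^jx$, with its last step unperturbed,
such that $\|Pu\|<\sin^2\eps$. Next take a unit vector $s$ with
$\|A_n(f^{j+k}x)s\|\le1$. By \eqref{e.squeeze} again, a perturbed product $Z$
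of length $n$ at $f^{j+k}x$ satisfies $\|Zs\|\le e^{-\eps n}$.

Let $R$, $R'$ be given by lemma~\ref{l.turn}. The last steps of $A_j(x)$ and
$P$ are unperturbed, so
$$
Y=Z\cdot R'P\cdot RA_j(x)
$$
is a perturbed product of length $j+k+n$ at $x$. The vector $R'PRA_j(x)v$ is a
multiple of $s$, of norm at most $M^{q+k}\|v\|$. Therefore
$\|Yv\|\le\|v\|/2$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.bounded}]
We build longer and longer perturbed products at $x$, starting from $\Id$.
Suppose that the current one is $B$, of length $n$. Take an orthonormal basis
$u$, $u'$ with $\|Bu\|=\|B\|$ and $\|Bu'\|=\|B\|^{-1}\le1$. Apply
lemma~\ref{l.halve} to the point $f^nx$ and the vector $Bu$, and replace $B$
by $YB$. Since
$$
\|YB\|\le\|YBu\|+\|YBu'\|\le\tfrac12\|B\|+M^m,
$$
the norm stays at most $2M^m$ at every stage. Each stage adds between $1$ and
$m$ steps, so we obtain an infinite sequence $\xi$ with
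$\|A^\xi_n(x)\|\le2M^{2m}$ for all $n$. Take $C=3M^{2m}$.
\end{proof}

\section{Splicing}\label{s.splice}

We now assume in addition that $K$ is an infinite subset of $\R^d$, so that
$f$ has no periodic points. Let $C$ be the constant of lemma~\ref{l.bounded}.
This section turns the sequences given by that lemma into one continuous
perturbation.

\begin{lemma}\label{l.splice}
For each $\eta>0$ there are a continuous map $X:K\to\cB$ and $n\ge1$ such that
$\tilde A=e^XA$ satisfies $\max_x\|\tilde A_n(x)\|<e^{\eta n}$.
\end{lemma}

The next lemma prepares finitely many sequences $\xi^a$, together with
functions $h_a$. An orbit passing through $y$ will be allowed to follow
$\xi^a$ for the next $h_a(y)$ units of time.

\begin{lemma}\label{l.cover}
For each $N\in\N$ there are $T\in\N$, continuous functions
$h_1,\ldots,h_r:K\to[0,T]$ and sequences $\xi^1,\ldots,\xi^r$ in $\cB$ such
that, for all $x\in K$:
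\begin{enumerate}
\item[(a)] as $i$ runs over any $T$ consecutive integers, at least one pair
$(i,a)$ has $h_a(f^ix)=T$;
\item[(b)] as $i$ runs over any $N$ consecutive integers, at most $2^d$ pairs
$(i,a)$ have $h_a(f^ix)>0$;
\item[(c)] if $h_a(x)>0$ then $\|A^{\xi^a}_n(x)\|<C$ for $0\le n\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-empty open set $V\subset K$ so small that the visits of any orbit
to $V$ are at least $N$ apart. Let $F\subset V$ be compact with non-empty
interior in $K$. Choose $T$ so that any $T$ consecutive points of an orbit
include a point of $F$.

Consider the closed cubes of a grid of mesh $\delta$ in $\R^d$, and let
$Q_1,\ldots,Q_r$ be those that meet $F$. Let $U_a$ be the intersection of $K$
with the open cube of side $2\delta$ concentric with $Q_a$. No point lies in
more than $2^d$ of the sets $U_a$. Choose a continuous $h_a:K\to[0,T]$ equal
to $T$ on $Q_a\cap K$ and to $0$ outside $U_a$. Then (a) holds. If $\delta$ is
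small then every $U_a$ lies in $V$, and (b) holds too.

By lemma~\ref{l.bounded}, the open sets
$\{x;\ \|A^\xi_n(x)\|<C\text{ for }0\le n\le T\}$, indexed by the sequences
$\xi$, cover $K$. If $\delta$ is small compared with a Lebesgue number of this
cover, each $U_a$ lies in one of them. This defines $\xi^a$ and gives~(c).
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.splice}]
Apply lemma~\ref{l.cover} with $N$ so large that
\begin{equation}\label{e.N}
\frac{2^{d+1}}{N}\log(MC^2)<\eta .
\end{equation}
To each $x\in K$ we attach the real intervals, possibly empty,
$$
I_{i,a}(x)=\big[\,i,\ i+h_a(f^ix)\,\big),\qquad i\in\Z,\quad 1\le a\le r .
$$
By (a), they cover $\R$. The \emph{owner} of $t\in\R$ is the lexicographically
largest of the finitely many pairs $(i,a)$ such that $t\in I_{i,a}(x)$.
Define
$$
\sigma(x,t)=\xi^a_{\lfloor t\rfloor-i},\quad
\text{where $(i,a)$ is the owner of $t$,}
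$$
and let
$$
X(x)=\int_0^1\sigma(x,t)\,dt .
$$

Since $\cB$ is convex, $X(x)\in\cB$. For $t\in[0,1)$, the value $\sigma(x,t)$
depends only on which of the finitely many inequalities $t<i+h_a(f^ix)$, with
$-T<i\le0$, are true. So if $x_k\to x$ then $\sigma(x_k,t)\to\sigma(x,t)$ for
all but finitely many $t\in[0,1)$. By bounded convergence, $X$ is continuous.
Moreover $\sigma(f^jx,t)=\sigma(x,t+j)$ for $j\in\Z$, so
\begin{equation}\label{e.X}
X(f^jx)=\int_j^{j+1}\sigma(x,t)\,dt .
\end{equation}

Now fix $x$ and $n$. Call an integer $j\in[0,n)$ a \emph{switch} if $[j,j+1)$
contains an endpoint of a non-empty interval $I_{i,a}(x)$. Such an interval
has $-T\le i<n$. Hence, by (b), the number $b$ of switches satisfies
$$
b\le2^{d+1}\lceil(n+T)/N\rceil .
$$
The other integers in $[0,n)$ form at most $b+1$ runs of consecutive integers.

Let $p,p+1,\ldots,p'-1$ be one of these runs. Each $I_{i,a}(x)$ either contains
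$[p,p')$ or is disjoint from it, so all points of $[p,p')$ have the same owner
$(i,a)$. Put $y=f^ix$. Then $h_a(y)>0$ and $i\le p<p'\le i+T$. By \eqref{e.X},
$X(f^jx)=\xi^a_{j-i}$ throughout the run, and so
$$
\tilde A_{p'-p}(f^px)=A^{\xi^a}_{p'-i}(y)\,\big(A^{\xi^a}_{p-i}(y)\big)^{-1}.
$$
By (c), this matrix has norm less than $C^2$. Each switch contributes one
matrix of norm at most $M$. Therefore
$$
\|\tilde A_n(x)\|\le M^bC^{2(b+1)}
\le C^2\,(MC^2)^{2^{d+1}\lceil(n+T)/N\rceil}.
$$
The right-hand side does not depend on $x$, and by \eqref{e.N} it is less than
$e^{\eta n}$ for large $n$.
\end{proof}

\section{Proof of theorem \ref{t.main}}\label{s.proof}

If $K$ is finite, it is a single periodic orbit, and the dichotomy holds for
every $A$. Indeed, either the product over a period has an eigenvalue of
modulus greater than $1$, or its powers grow at most linearly. So we may assume
that $K$ is an infinite subset of $\R^d$.

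For $\eta>0$, consider the open set
$$
\cU_\eta=\big\{A;\ \max\nolimits_x\|A_n(x)\|<e^{\eta n}
\text{ for some }n\ge1\big\}.
$$
Suppose that $(f,A)$ is not uniformly hyperbolic. For each $\eps\in(0,1)$,
lemma~\ref{l.splice} gives $\tilde A\in\cU_\eta$ at distance at most
$(e^\eps-1)\max\|A\|$ from $A$. Thus $A$ lies in the closure of $\cU_\eta$.

The boundary of an open set is nowhere dense, so the complement of
$\bigcup_{k\ge1}\partial\cU_{1/k}$ is residual. If $A$ belongs to this
complement and $(f,A)$ is not uniformly hyperbolic, then $A\in\cU_{1/k}$ for
every $k$. The sequence $\log\max_x\|A_n(x)\|$ is non-negative and subadditive,
so
$$
\lim_{n\to\infty}\frac1n\log\max_x\|A_n(x)\|
=\inf_{n\ge1}\frac1n\log\max_x\|A_n(x)\|=0 .
$$
That is, $(f,A)$ has uniform subexponential growth. \qed

\begin{thebibliography}{GLT}

\bibitem[AB]{AB}
A.~Avila and J.~Bochi.
A uniform dichotomy for generic $\SL(2,\R)$ cocycles over a minimal base.
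\textit{Bull.\ Soc.\ Math.\ France} 135 (2007), 407--417.

\bibitem[B1]{B1}
J.~Bochi.
Genericity of zero Lyapunov exponents.
\textit{Ergodic Theory Dynam.\ Systems} 22 (2002), 1667--1696.

\bibitem[B2]{B2}
J.~Bochi.
Generic linear cocycles over a minimal base.
\textit{Studia Math.} 218 (2013), 167--188. arXiv:1302.5542.

\bibitem[C]{C}
Nguyen Dinh Cong.
A generic bounded linear cocycle has simple Lyapunov spectrum.
\textit{Ergodic Theory Dynam.\ Systems} 25 (2005), 1775--1797.

\bibitem[GLT]{GLT}
Y.~Gutman, E.~Lindenstrauss and M.~Tsukamoto.
Mean dimension of $\Z^k$-actions.
\textit{Geom.\ Funct.\ Anal.} 26 (2016), 778--817.

\bibitem[L]{L}
E.~Lindenstrauss.
Mean dimension, small entropy factors and an embedding theorem.
\textit{Publ.\ Math.\ IH\'ES} 89 (1999), 227--262.

\bibitem[M]{M}
R.~Ma\~n\'e.
Oseledec's theorem from the generic viewpoint.
\textit{Proceedings of the International Congress of Mathematicians
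(Warsaw, 1983)}, 1269--1276, PWN, 1984.

\end{thebibliography}

\end{document}
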